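\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{question*}{Question}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\omty}{\omega_{\rm TY}}
\newcommand{\omh}{\omega_{\rm hyp}}
\newcommand{\wh}{\widehat}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title[Small cone angles and the maximum principle]{Small cone angles, the Tian-Yau metric, and the maximum principle}
\author{Claude}
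\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a smooth anticanonical divisor in a Fano manifold $X$. Biquard and Guenancia proved that the K\"ahler-Einstein metrics with cone angle $2\pi\beta$ along $D$ collapse to an interval as $\beta\to0$, and that after rescaling they converge to the Tian-Yau metric of $X\setminus D$. We give a short proof based on explicit barriers and on the Cheng-Yau Liouville theorem. It needs no Schauder theory for cones or for collapsing metrics. It gives the optimal rate of convergence, and asymptotics near $D$ with an exponentially small error. We also recover their companion theorem on ball quotients.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Consider a smooth divisor $D$ in a projective manifold $X$ of dimension $n$, and put $X^\circ=X\setminus D$. A K\"ahler metric on $X^\circ$ has \emph{cone angle} $2\pi\beta$ along $D$ if, in coordinates $(\zeta,y)\in\mathbb C\times\mathbb C^{n-1}$ with $D=\{\zeta=0\}$, it is comparable to $dd^c(|\zeta|^{2\beta}+|y|^2)$. Many pairs carry, for every small $\beta$, a unique such metric with
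\begin{equation}\label{KE}
\Ric\om_\beta=\pm\,\om_\beta+2\pi(1-\beta)[D].
\end{equation}

\begin{question*}
What are the limits of $\om_\beta$ and of its rescalings as $\beta\to0$?
\end{question*}

Biquard and Guenancia \cite{BG22} settled this in two situations, one for each sign. Apart from the error bounds, Theorems~\ref{A} and~\ref{B} below are theirs. Our purpose is to prove them more simply, above all Theorem~\ref{B}, which takes up most of \cite{BG22}. In both statements $t=-\log|s_D|^2$, where $s_D$ is a section defining $D$, measured with a suitable hermitian metric. The functions $E$ and $F$ are the explicit profiles of the Calabi ansatz, see \eqref{profiles}.

\medskip
\noindent\textbf{The negative case.}
Let $X^\circ=\Gamma\backslash\mathbb B^n$, with $\Gamma$ a torsion-free lattice, and normalize its hyperbolic metric by $\Ric\omh=-\omh$. On the toroidal compactification $(X,D)$, equation \eqref{KE} with the minus sign is solvable for small $\beta$.

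\begin{bigthm}\label{A}
As $\beta\to0$, the metrics $\om_\beta$ tend to $\omh$ in $C^\infty_{\rm loc}(X^\circ)$ and as currents on $X$. On a fixed neighborhood of $D$,
\[
|\om_\beta-dd^cE(\beta t)|_{\om_\beta}\le C\beta^{\frac{n+1}4}.
\]
\end{bigthm}

\noindent If $\Gamma$ is not neat, the last estimate is read on a neat finite cover.

\medskip
\noindent\textbf{The positive case.}
Let $X$ be Fano and let $D\in|-K_X|$ be smooth. Berman \cite{Ber13} solved \eqref{KE} with the plus sign for small $\beta$. Donaldson \cite{Don12} had predicted that the solutions approach the complete Ricci-flat metric $\omty$ of Tian and Yau \cite{TY90}. As in \cite[\S5]{BG22} we take $n\ge2$; for $n=1$ the metrics are explicit.

\begin{bigthm}\label{B}
Let $X$ be a Fano manifold of dimension $n\ge2$ and $D$ a smooth anticanonical divisor. The following hold as $\beta\to0$.
\begin{enumerate}[label=\rm(\alph*)]
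\item On every compact subset of $X^\circ$ and in every $C^k$ norm,
\[
\beta^{-1-\frac1n}\om_\beta=\omty+O(\beta^{1+\frac1n}).
\]
\item There are numbers $b=b(\beta)=O(\beta^{1+\frac1n})$ and constants $c,C>0$ such that
\[
\big|\om_\beta-dd^cF(\beta(t+b))\big|_{\om_\beta}\le Ce^{-c\sqrt{\min(t,1/\beta)}}\qquad\text{on }X^\circ.
\]
\item Let $p\in D$, let $g_\beta$ be the Riemannian metric of $\om_\beta$ and let $\nu_\beta$ be its volume measure, normalized to mass one. In the measured Gromov-Hausdorff topology,
\[
(X,g_\beta,p,\nu_\beta)\longrightarrow\big([0,\tfrac\pi2],\ \tfrac2{n+1}ds^2,\ 0,\ d(-\cos^{\frac{2n}{n+1}}s)\big).
\]
\end{enumerate}
\end{bigthm}

We make three comments.
\begin{enumerate}[label=$(\roman*)$]
\item The rate in (a) is optimal, since the rescaled metric has Einstein constant $\beta^{1+1/n}$. The rate in \cite{BG22} is $\beta^{1-\kappa}$ for any $\kappa>0$.
\item Theorem~\ref{global} refines (b) by comparing $\om_\beta$ with one model on all of $X^\circ$. Near $D$ the error is exponentially small, where \cite{BG22} has a power of $\beta$. These are pointwise bounds on the metric up to $D$. The H\"older seminorms across $D$ used in the construction of \cite{BG22} are not needed here, and we do not estimate them.
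\item Like that of \cite{BG22}, the proof also gives the existence of $\om_\beta$.
\end{enumerate}

\medskip
\noindent\textbf{Strategy of the proof.}
The proof of Theorem~\ref{B} in \cite{BG22} inverts the linearized operator at a glued metric. This takes a fibration by extremal discs, a conic Schauder estimate uniform in the angle, weighted Schauder estimates at two collapsing scales, and a blow-up analysis in three regions. The related degenerations in \cite{HSVZ,SZ19,BG26,LLV} are also treated by weighted linear analysis.

We keep the idea of a glued model, but estimate the potential directly on the nonlinear equation. The obstacle is that the equation has the wrong sign for the maximum principle. However, the moment map $z$ of the Calabi ansatz is a \emph{positive} solution of the linearized equation, and $1/z$ is a strict subsolution. These two functions restore the maximum principle outside a \emph{fixed compact subset} of the Tian-Yau space (Lemma~\ref{barrier}). This handles the collapsing region and the cone at once.

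If the potential were too large, it would therefore produce a nonzero harmonic function on the Tian-Yau space, of growth $O(z)$. This growth is sublinear, so the function is constant. The barriers then give the potential one sign on all of $X$, which the total volume forbids (Proposition~\ref{apriori}). Ko\l odziej's theorem and the Schauder fixed point theorem turn this estimate into a solution. Harnack's inequality and the Chern-Lu inequality give the asymptotics.

Several ideas are borrowed. The Calabi profiles, the role of $z$ in the kernel of the linearization, and the use of a Liouville property all appear in the linear analysis of \cite{BG22}; for the last one see also \cite{HSVZ,SZ19}. Lemma~\ref{barrier} is an instance of the sliding method \cite{BN91}. Applying Savin's theorem after unwrapping collapsed circles is an idea of Y.~Li \cite{Li22}, see also \cite{LT25}. The Chern-Lu inequality is applied to cone metrics in \cite{JMR} and in \cite[\S4]{BG22}, and the large multiplier in Lemma~\ref{CL} is in the spirit of \cite{TWY}. No result of \cite{BG22} is used.

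\medskip
\noindent\textbf{Notation.}
We write $dd^c=i\partial\bar\partial$, $\Delta_\om=\tr_\om dd^c$, $g=\om(\cdot,J\cdot)$ and
\[
N_\om(u)=\log\frac{(\om+dd^cu)^n}{\om^n}.
\]
The angle $\beta$ is always small. The positive constants $c,C,C_k$ may change from line to line but do not depend on $\beta$, and $A\approx A'$ means $cA\le A'\le CA$. We fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

\section{The Calabi ansatz}

We always arrange that $t\ge2$ on $X^\circ$. Thus $t\to+\infty$ at $D$, which is opposite to the convention of \cite{BG22}. Put $\theta=dd^ct$, a form which extends smoothly to $X$, and $\xi=i\partial t\wedge\bar\partial t$. For a function $W$ of $t$,
\begin{equation}\label{radial}
dd^cW=W'\theta+W''\xi,\qquad (dd^cW)^n=nW'^{\,n-1}W''\,\xi\wedge\theta^{n-1}+W'^{\,n}\theta^n.
\end{equation}
Following \cite{Cal79} and \cite[\S2]{BG22}, define $E(u)$ and $F(u)$ for $u>0$ by
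\begin{equation}\label{profiles}
u=\int_{E(u)}^\infty\frac{dx}{(1+e^x)^{\frac1{n+1}}},\qquad u=\int_0^{F(u)}\frac{dx}{(1-e^{-x})^{\frac1{n+1}}}.
\end{equation}
Differentiating gives
\begin{align}
(-E')^{n+1}&=1+e^E,& (n+1)(-E')^{n-1}E''&=e^E,\label{odeE}\\
F'^{\,n+1}&=1-e^{-F},& (n+1)F'^{\,n-1}F''&=e^{-F}.\label{odeF}
\end{align}
Let $F_0(u)=(\frac{nu}{n+1})^{1+\frac1n}$, so that $(n+1)F_0'^{\,n-1}F_0''=1$. We can write
\begin{align}
E(u)&=-(n+1)\log\tfrac u{n+1}+G_-(u^{n+1})=-u+H_-(e^{-u}),\label{expE}\\
F(u)&=G_+(F_0(u))=u+H_+(e^{-u}),\label{expF}
\end{align}
where $G_\pm$ are smooth on $[0,\infty)$ with $G_\pm(0)=0$, $G_+'(0)=1$, and $H_\pm$ are smooth on $[0,1)$ with $H_\pm'(0)>0$.

To see this, expand the integrands in \eqref{profiles}. Near $u=0$, the quantities $(\frac u{n+1})^{n+1}$ and $F_0(u)$ are convergent series $x+O(x^2)$ in $x=e^{-E}$ and $x=F$ respectively. Near $u=\infty$, the quantity $e^{-u}$ is a convergent series $cx+O(x^2)$ in $x=e^E$, respectively $x=e^{-F}$. Inverting these series gives the formulas, and \eqref{odeE}--\eqref{odeF} give the sign of $H'_\pm(0)$.

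\section{From potentials to metrics}

The two lemmas of this section say that a small potential has a small complex Hessian. The first is local, and the second holds up to the divisor.

\subsection{The local estimate}
Let $\alpha$ be a K\"ahler form, and let $u$ be a continuous $\alpha$-psh function with $(\alpha+dd^cu)^n=e^g\alpha^n$ in the sense of Bedford-Taylor, $g$ being continuous. By the comparison principle on small balls, $u$ is a viscosity solution \cite{EGZ}. In particular, if $V$ is smooth and $\alpha+dd^cV>0$, then
\begin{equation}\label{touch}
N_\alpha(V)\ge g\ \text{ at local maxima of }u-V,\qquad N_\alpha(V)\le g\ \text{ at local minima of }u-V.
\end{equation}

We use Savin's small perturbation theorem \cite[Theorem~1.1]{Sav07}. Let $\mathcal F(M,r,x)$ be continuous and nondecreasing in the symmetric matrix $M$, with $\mathcal F(0,0,x)=0$. Assume that on a fixed neighborhood of $\{M=0,r=0\}$ it is uniformly elliptic and bounded in $C^2$. Then a viscosity solution of $\mathcal F(D^2u,u,x)=0$ on a ball is as small as we wish in $C^{2,1/2}$ on a smaller ball, provided that $\sup|u|$ is small enough in terms of these data.

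\begin{lem}\label{local}
On the unit ball $B\subset\mathbb C^n$, let the K\"ahler form $\alpha\ge c\,\om_{\rm eucl}$ and the function $f$ satisfy given bounds in each $C^k(B)$. There are $\delta,C_k>0$, depending only on these bounds, with the following property. If $-1\le\kappa\le\delta$ and $u$ is a continuous $\alpha$-psh function with
\[
(\alpha+dd^cu)^n=e^{f-\kappa u}\alpha^n,\qquad \|u\|_{C^0(B)}+\|f\|_{C^4(B)}\le\delta,
\]
then $\|u\|_{C^k(\frac12B)}\le C_k\big(\|u\|_{C^0(B)}+\|f\|_{C^k(B)}\big)$ for all $k\ge2$.
\end{lem}

\begin{proof}
For $\delta$ small, the Dirichlet problem for $\Delta_\alpha+\kappa$ is uniformly invertible. The inverse function theorem gives a solution $u_0$ of the same equation with $\|u_0\|_{C^5}\le C\delta$. With $\alpha'=\alpha+dd^cu_0$, the function $v=u-u_0$ solves $(\alpha'+dd^cv)^n=e^{-\kappa v}\alpha'^{\,n}$. Savin's theorem applies to this equation, the determinant being extended by zero to matrices which are not positive. So $u$ is small in $C^{2,1/2}(\frac34B)$. It solves the linear equation
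\begin{equation}\label{linear}
Lu+\kappa u=f,\qquad L=\int_0^1\Delta_{\alpha+r\,dd^cu}\,dr,
\end{equation}
and the usual interior estimates, with bootstrapping, conclude.
\end{proof}

\subsection{The estimate up to the divisor}

\begin{lem}\label{CL}
Let $U$ be $X^\circ$ or $\{t\ge T\}$. Let $\alpha$ and $\om=\alpha+dd^c\psi$ be K\"ahler metrics on $U$ with the same cone angles along $D$. Assume that $\Ric\om\ge-\om$, that the bisectional curvature of $\alpha$ is at most $K$, where $K\ge1$, and that
\[
|\psi|\le\eta\ \text{ and }\ |N_\alpha(\psi)|\le\eta\ \text{ on }U,\qquad \tr_\om\alpha\le ne^\eta\ \text{ on }\partial U.
\]
If $K\eta$ is small enough in terms of $n$, then $|\om-\alpha|_\alpha\le C(n)(K\eta)^{1/4}$ on $U$.
\end{lem}

\begin{proof}
The function $S=\tr_\om\alpha$ is bounded, since the angles agree. The Chern-Lu inequality (see \cite[\S7]{JMR}) reads $\Delta_\om\log S\ge-1-KS$. Put $A=\sqrt{K/\eta}\ge4K$ and take $r>0$ so small that $r\theta\le\alpha$. The function $Q=\log S-A\psi-rt$ tends to $-\infty$ at $D$, and
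\[
\Delta_\om Q\ge(A-2K)S-nA-1.
\]
At its maximum point, interior or not, we thus have $\log(S/n)\le CK/A+\eta$. Letting $r\to0$, we obtain on all of $U$
\[
\log(S/n)\le CK/A+\eta+2A\eta\le C\sqrt{K\eta}.
\]
The eigenvalues $\lambda_i$ of $\alpha$ with respect to $\om$ therefore satisfy
\[
\sum_i(\lambda_i-1-\log\lambda_i)=S-n+N_\alpha(\psi)\le C\sqrt{K\eta}.
\]
Each summand is at least $c\min(1,|\lambda_i-1|^2)$, and the lemma follows.
\end{proof}

\section{Ball quotients: proof of Theorem \ref{A}}

This section is not used in the rest of the paper. After a finite cover, $\Gamma$ is neat, $X$ is smooth and $D$ is a disjoint union of abelian varieties $D_j$. The angle along $D_j$ becomes $2\pi\beta_j$, where $\beta_j$ is a fixed integer multiple of $\beta$. We drop the index $j$. We use the standard description of the cusps \cite{Mok12}: on a neighborhood $\{t\ge T\}$ of $D$ one has $\omh=-(n+1)dd^c\log t$, and $t=-\log|\zeta|^2-|y|^2$ in suitable local coordinates.

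\medskip
\noindent\textbf{Step 1. The potential.}
Let $\phi=(1-\chi(t/T))\,G_-((\beta t)^{n+1})$ and $\alpha=\omh+dd^c\phi$. By \eqref{expE}, $\alpha=dd^cE(\beta t)$ on $\{t\ge2T\}$, and $\alpha-\omh=O(\beta^{n+1})$ with all derivatives on compact subsets of $X^\circ$. So $\alpha$ is a K\"ahler metric with cone angle $2\pi\beta$. Since $\theta^n=0$ near $D$, \eqref{radial} and \eqref{odeE} show that $f=\log(e^\phi\omh^n/\alpha^n)$ is supported in $\{T\le t\le2T\}$. It is $O(\beta^{n+1})$ with all derivatives.

The Einstein equations show that $\psi=\log(\om_\beta^n/\omh^n)-\phi$ satisfies
\[
\om_\beta=\alpha+dd^c\psi,\qquad N_\alpha(\psi)=\psi+f.
\]
In particular $\psi$ is bounded. Apply the maximum principle to $\pm\psi-rt$ and let $r\to0$. This gives $|\psi|\le\sup|f|\le C\beta^{n+1}$, and Lemma~\ref{local} yields the convergence in $C^\infty_{\rm loc}(X^\circ)$. As currents on $X$,
\[
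\om_\beta-\omh=dd^c(\phi+\psi)-2\pi\beta[D].
\]
The right-hand side tends to zero, because $|\phi|\le C\beta t$ by \eqref{expE} and $t\in L^1(X)$.

\medskip
\noindent\textbf{Step 2. The metric.}
By Lemma~\ref{CL} with $U=X^\circ$ and $\eta=C\beta^{n+1}$, it remains to bound the curvature of $dd^cE(\beta t)$ uniformly. In the local coordinates $w=\zeta^\beta$, $y'=\sqrt\beta\,y$, this metric is $dd^cE(u)$ with $u=-\log|w|^2-|y'|^2$, which does not involve $\beta$. The Heisenberg group acts holomorphically and transitively on each level set of $u$. Hence the norm of the curvature is a continuous function $k(u)$.

This function is bounded as $u\to\infty$, since $dd^cE(u)=dd^c\big(|y'|^2+H_-(|w|^2e^{|y'|^2})\big)$ is smooth and positive across $w=0$. It is bounded as $u\to0$, since $k(\beta)$ is the norm of the curvature of $dd^cE(\beta t)$ at $t=1$, where these metrics converge smoothly to $-(n+1)dd^c\log t$. \qed

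\section{The model metric in the positive case}

From now on $X$ is Fano of dimension $n\ge2$, and $D\in|-K_X|$ is smooth. Being ample, $D$ is connected.

\subsection{The Tian-Yau metric}
We use the following theorem of Tian-Yau \cite{TY90} and Hein \cite{Hein12}, see \cite[\S3]{HSVZ}. There is a hermitian metric on $-K_X$, with $\theta$ K\"ahler on $X$ and $\theta|_D$ Ricci-flat, such that the complete metric $\omty$ has the form
\begin{equation}\label{TY}
\omty=dd^c\big(F_0(t)+q\big),\qquad |\nabla^kq|\le C_ke^{-c\sqrt t}\quad(k\ge0).
\end{equation}
Here the norms are those of $dd^cF_0(t)$. The volume form $\mu=\omty^n$ is a constant multiple of $i^{n^2}\Omega\wedge\overline\Omega$, where $\Omega=s_D^{-1}$. The normalization $t\ge2$ is harmless: replace $t$ by a convex, strictly increasing function of $t$ which equals $t$ near $D$.

Cover $D$ by finitely many coordinate patches $(\zeta,y)$, in which $t=-\log|\zeta|^2+\rho$ with $\rho$ smooth. The forms $e^{-t}\xi$ and $e^{-t}\mu$ are smooth on $X$, and the second is a volume form. Therefore
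\begin{equation}\label{r}
\tfrac n{n+1}\,\xi\wedge\theta^{n-1}=(1+r_1)\mu,\qquad\theta^n=r_2\mu,
\end{equation}
with $r_1,r_2\in C^\infty(X)$ and $r_2|_D=0$. The function $r_1|_D$ is constant because $\theta|_D$ is Ricci-flat. Letting $t\to\infty$ in $\omty^n=\mu$ shows that this constant is zero. In the coordinates $(\log\zeta,y)$ we also see that, for large $t$:
\begin{gather}
t_*\mu=(m+o(1))\,dt\quad\text{for some constant }m>0;\label{push}\\
\text{the level sets of $t$ have bounded intrinsic diameter for $\theta+\xi$.}\label{diam}
\end{gather}

We attach to each $p\in X^\circ$ a local biholomorphism $\iota_p:B\to X^\circ$ with $\iota_p(0)=p$. On a compact part of $X^\circ$ we take coordinate balls of a fixed size. For $t(p)$ large we unwrap the circle: after a fixed rescaling of $y$, we put
\[
\iota_p(v,y)=\big(\zeta(p)e^{-\sqrt{t(p)}\,v/4},\ y(p)+y\big).
\]
In this chart $t-t(p)=\frac12\sqrt{t(p)}\operatorname{Re}v+O(1)$, and $\zeta$ is $O(e^{-t(p)/3})$ with all its derivatives. So $\iota_p^*(\theta+\xi/t)$ is \emph{uniformly Euclidean}, by which we mean comparable to $\om_{\rm eucl}$ and bounded in each $C^k(B)$. We say that a function or a form is $\cO(h)$ if its pull-back by $\iota_p$ has $C^k$ norm at most $C_kh(p)$, for all $k$. Thus $q,r_1,r_2$ are $\cO(e^{-c\sqrt t})$. In such bounds, powers of $t$ are absorbed by decreasing $c$.

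\subsection{The gluing}
Put $\ep=\beta^{1+\frac1n}$ and $\tau=\min(t,1/\beta)$. We work at the scale of $\omty$. For $|b|\le\beta$, define on $X^\circ$
\[
\Phi_b=\ep^{-1}F(\beta(t+b))+\chi(\beta t)\,q,\qquad\alpha_b=dd^c\Phi_b,\qquad z=\partial_b\Phi_b=\beta^{-\frac1n}F'(\beta(t+b)).
\]
Below, $F$ stands for $F(\beta(t+b))$ and $z'=dz/dt$. All constants are uniform in $b$. From \eqref{odeF} and \eqref{expF},
\begin{equation}\label{z}
(n+1)z^{n-1}z'=1-\ep z^{n+1}=e^{-F}\approx e^{-\beta t},\qquad z\approx\tau^{\frac1n}.
\end{equation}

\begin{lem}\label{model}
\begin{enumerate}[label=$(\roman*)$]
\item The form $\alpha_b$ is K\"ahler, with $\alpha_b\approx z\theta+z'\xi$ and
\[
|\alpha_b-(z\theta+z'\xi)|_{\alpha_b}\le Ce^{-c\sqrt t}.
\]
On compact sets, $\alpha_b-\omty=O(\ep+|b|)$ with all derivatives. The forms $\iota_p^*\alpha_b/z(p)$ are uniformly Euclidean for $t(p)\le3/\beta$.
\item The function $f_b=\log(e^{-\ep\Phi_b}\mu/\alpha_b^n)$ satisfies $|f_b|\le C(\ep+|b|)e^{-c\sqrt t}$ on $X^\circ$. On $\{t\le3/\beta\}$ it is $\cO((\ep+|b|)e^{-c\sqrt t})$.
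\item On $\{t\ge3/\beta\}$, the curvature of $\alpha_b$ is bounded by $C\beta^{-3}$.
\end{enumerate}
\end{lem}

\begin{proof}
$(i)$ By \eqref{expF}, $z=G_+'(\ep F_0(t+b))\,F_0'(t+b)$. So for $t\le4/\beta$,
\begin{equation}\label{zder}
|\partial_t^kz|\le C_kt^{\frac1n-k},\qquad|\partial_t^k(z-F_0'(t))|\le C_k(\ep+|b|)\,t^2,
\end{equation}
and $z'\approx z/t$ by \eqref{z}. The form $dd^c(\chi(\beta t)q)$ is $\cO(e^{-c\sqrt t})$ and vanishes for $t\ge2/\beta$. This proves the claims outside a fixed compact set. On compact sets, use \eqref{zder} and $\alpha_b-\omty=(z-F_0')\theta+(z'-F_0'')\xi$.

$(ii)$ By \eqref{radial}, \eqref{r} and \eqref{z}, we have $\alpha_b^n=(e^{-F}+R)\mu$, where every term of $R$ contains a factor $r_1$, $r_2$ or $dd^c(\chi(\beta t)q)$. Thus
\[
f_b=-\ep\chi(\beta t)q-\log(1+e^FR).
\]
On $\{t\le3/\beta\}$ we get $e^FR=\cO(e^{-c\sqrt t})$. On $\{t\ge2/\beta\}$ we get $e^FR=r_1+z^ne^Fr_2=O(e^{-t/3})$. This is enough when $t\ge1/(2\beta)$, since there $e^{-c\sqrt t/2}\le C\ep$.

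On $\{t\le1/\beta\}$ we have $R=P(z,z')$, where $P$ is a polynomial whose coefficients are $\cO(e^{-c\sqrt t})$ and do not depend on $\beta$ or $b$. The equation $\omty^n=\mu$ says that $P(F_0',F_0'')=0$. Hence $R=P(z,z')-P(F_0',F_0'')$, and \eqref{zder} supplies the factor $\ep+|b|$.

$(iii)$ Use the coordinates $(w,y)$, where $w$ is a local branch of $\zeta^\beta$. Then $|w|\le e^{-1}$ and, by \eqref{expF},
\[
\ep\alpha_b=dd^c\big(\beta\rho+H_+(|w|^2e^{-\beta(\rho+b)})\big).
\]
The derivatives of $\zeta=w^{1/\beta}$ of order at most four are bounded by $\beta^{-4}|w|^{1/\beta-4}\le C$. So this potential is bounded in $C^4$. Moreover $\beta\,\partial t=-dw/w+\beta\,\partial\rho$, whence $\ep\alpha_b\approx\beta\theta+\beta^2|w|^2\xi\ge c\beta\,\om_{\rm eucl}$. The coordinate formula for the curvature bounds its components by $C\beta^{-1}$, and its norm by $C\beta^{-3}$. Passing from $\ep\alpha_b$ to $\alpha_b$ only decreases the norm.
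\end{proof}

By $(i)$, $\alpha_b$ has cone angle $2\pi\beta$. The function $\Phi_b-\beta^{-1/n}t$ is continuous on $X$. So $\alpha_b$ extends as a positive current with continuous potentials in the K\"ahler class of $\beta^{-1/n}\theta$, and $\alpha_b^n$ has a density in $L^{1+\beta}$.

\section{Uniform estimate for the potential}

For $\sigma\in[0,1]$ we consider $\alpha_b$-psh functions $\psi\in C^0(X)$ such that
\begin{equation}\label{MA}
(\alpha_b+dd^c\psi)^n=e^{\sigma(f_b-\ep\psi)}\alpha_b^n,\qquad \|\psi\|:=\sup\frac{|\psi|}z\le\sqrt\beta.
\end{equation}
For $\sigma=1$, the equation says that $\Phi=\Phi_b+\psi$ solves the Einstein equation $(dd^c\Phi)^n=e^{-\ep\Phi}\mu$. If $t(p)\le3/\beta$, Lemma~\ref{local} applies to $\iota_p^*\alpha_b/z(p)$ with $\kappa=\sigma\ep z(p)\le\beta$. It gives
\begin{equation}\label{interior}
\Big\|\frac{\iota_p^*\psi}{z(p)}\Big\|_{C^k(\frac12B)}\le C_k\Big(\sup_{\iota_p(B)}\frac{|\psi|}z+(\ep+|b|)e^{-c\sqrt{t(p)}}\Big).
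\end{equation}

\subsection{A maximum principle outside a compact set}

\begin{lem}\label{barrier}
There is $T_0$, independent of $\beta$, with the following property. Let $\psi$ satisfy \eqref{MA}, let $T\ge T_0$, and let $A\in[0,\sqrt\beta]$ be such that $(n+1)|f_b|\le Az^{-n-2}$ on $\{t\ge T\}$. Let $v$ be one of the functions
\[
z^{-1}-z,\qquad z^{-1}+1,\qquad z^{-1}+z,
\]
the last being allowed only if $\sigma=1$. Fix a sign. If $\pm\psi\ge Av$ on $\{t=T\}$, then $\pm\psi\ge Av$ on $\{t\ge T\}$.
\end{lem}

\begin{proof}
Write $\alpha=\alpha_b$, and take $T_0$ so large that $z\ge2$ on $\{t\ge T_0\}$.

\medskip
\noindent\textbf{Step 1. The barriers.}
By \eqref{r} and Lemma~\ref{model}$(i)$, the nonnegative forms $z\theta$ and $z'\xi$ have $\alpha$-traces $n-1+O(e^{-c\sqrt t})$ and $1+O(e^{-c\sqrt t})$. On functions of $t$, the Laplacian of $\alpha$ is therefore modeled on
\[
\Lambda W=(n-1)\frac{W'}z+\frac{W''}{z'}=\frac1{(n+1)z^{n-1}}\,\frac d{dz}\Big((1-\ep z^{n+1})\frac{dW}{dz}\Big),
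\]
where the second expression comes from \eqref{z}. We compute
\begin{equation}\label{Lambda}
\Lambda z=-\ep z,\qquad\Lambda z^{-1}=\tfrac2{n+1}z^{-n-2}+\tfrac{n-1}{n+1}\,\ep z^{-1}.
\end{equation}
Since $\ep z^{n+1}\le1$, for $W=z^{\pm1}$ the quantities $W'/z$ and $\Lambda W$ are $O(z^{-n})$, and so is $W''/z'$. Hence
\[
|dd^cW|_\alpha\le Cz^{-n},\qquad|\Delta_\alpha W-\Lambda W|\le Cz^{-n}e^{-c\sqrt t}.
\]
For $0\le\lambda\le4\sqrt\beta$, put $V=Av-\lambda(z-z^{-1})$ and $a=A+\lambda$. In all three cases, \eqref{Lambda} gives $\Lambda V+\sigma\ep V\ge\frac{2a}{n+1}z^{-n-2}$. Moreover
\[
|\pm N_\alpha(\pm V)-\Lambda V|\le C\big(az^{-n}e^{-c\sqrt t}+a^2z^{-2n}\big)\le\tfrac a{n+1}z^{-n-2}
\]
for $T_0$ large and $\beta$ small, because $z\le Ct^{1/n}$ and $2n\ge n+2$. With the hypothesis on $f_b$, we conclude that
\begin{equation}\label{strict}
\pm N_\alpha(\pm V)+\sigma\ep V\ge|f_b|+\tfrac\lambda{n+1}z^{-n-2}\qquad\text{on }\{t\ge T\}.
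\end{equation}

\medskip
\noindent\textbf{Step 2. Sliding.}
In this step $\beta$ is fixed, so $z$ is bounded. Let $\lambda\ge0$ be the least number such that $\pm\psi\ge V$ on $\{t\ge T\}$. As $z\ge2$, we have $\lambda\le2(A+\|\psi\|)\le4\sqrt\beta$. Suppose that $\lambda>0$. Then $\pm\psi-V$ has infimum zero, and it is positive on the compact set $\{t=T\}$.

For $r>0$, the function $\pm\psi-V+rt$ attains its minimum on $\{t\ge T\}$ at some point $p_r$. As $r\to0$ we have $(\pm\psi-V)(p_r)\to0$, so $p_r$ is eventually an interior point. By \eqref{touch}, at $p_r$,
\[
\pm N_\alpha\big(\pm(V-rt)\big)\le\pm\sigma(f_b-\ep\psi)\le|f_b|-\sigma\ep V+o(1).
\]
Since $|\theta|_\alpha\le C$, the left-hand side is $\pm N_\alpha(\pm V)+O(r)$. This contradicts \eqref{strict}, so $\lambda=0$.
\end{proof}

\subsection{The a priori estimate}
In the rest of this section $b=0$, and we write $\alpha=\alpha_0$ and $f=f_0$.

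\begin{prop}\label{apriori}
If $\psi$ satisfies \eqref{MA} with $0<\sigma\le1$, then $\|\psi\|\le C\beta$. If $\sigma=1$, then $\|\psi\|\le C\ep$.
\end{prop}

\begin{proof}
Suppose that one of the assertions fails. Then there is a sequence of solutions with $\beta\to0$ for which $A=\|\psi\|$ satisfies $A/\beta\to\infty$, or for which $\sigma=1$ and $A/\ep\to\infty$. In both cases $\sup z^{n+2}|f|\le C\ep=o(A)$. So Lemma~\ref{barrier} can be used with $aA$ in place of $A$, for any fixed $a\in(0,1]$.

By \eqref{interior}, a subsequence of $\psi/A$ converges in $C^\infty_{\rm loc}(X^\circ)$ to a function $h$ with $|h|\le Ct^{1/n}$. Dividing $N_\alpha(\psi)=\sigma(f-\ep\psi)$ by $A$, which tends to zero, we find $\Delta_{\omty}h=0$. For $\omty$, the function $t^{\frac{n+1}{2n}}$ has bounded gradient, so $h$ grows at most like the power $\frac2{n+1}<1$ of the distance. On a complete manifold with $\Ric\ge0$, harmonic functions of sublinear growth are constant \cite{CY75}. Thus $h$ is constant.

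\smallskip
\noindent\emph{First case: $h=0$.} Then $|\psi|=o(A)$ on $\{t\le T_0\}$. Lemma~\ref{barrier}, with $v=z^{-1}-z$ and both signs, gives $|\psi|\le\frac A2(z-z^{-1})$ on $\{t\ge T_0\}$. Hence $\|\psi\|\le A/2$, a contradiction.

\smallskip
\noindent\emph{Second case: $\pm h>0$.} Take $v=z^{-1}+1$ for the first assertion and $v=z^{-1}+z$ for the second. For some fixed $a>0$ we have $\pm\psi\ge aAv$ on $\{t\le T_0\}$. By Lemma~\ref{barrier} this holds on all of $X^\circ$. The two sides of the equation in \eqref{MA} have total mass $\int\alpha^n$, so
\[
\int(e^{-\sigma\ep\psi}-1)\,\alpha^n=\int e^{-\sigma\ep\psi}(1-e^{\sigma f})\,\alpha^n.
\]
The integrand on the left has constant sign, and $\ep\psi$ and $f$ are uniformly small. Dividing by $\sigma\ep$ and using \eqref{push}, we obtain
\[
aA\int v\,\alpha^n\le\int|\psi|\,\alpha^n\le\frac C\ep\int|f|\,\alpha^n\le C\int e^{-c\sqrt t}\mu\le C.
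\]
The region $\{1\le\beta t\le2\}$ has $\alpha^n$-mass $\approx1/\beta$, and $z\approx\beta^{-1/n}$ there. So $\int v\,\alpha^n\ge c/\beta$ for the first choice of $v$, and $\int v\,\alpha^n\ge c/\ep$ for the second. Both contradict the choice of the sequence.
\end{proof}

\subsection{Solving the K\"ahler-Einstein equation}
We use three known results, each for a fixed value of $\beta$.
\begin{itemize}
\item Ko\l odziej \cite{Kol98,Kol03,Kol08}. Let $\om$ be a K\"ahler form on $X$, let $p>1$, and let $0\le g\in L^p$ satisfy $\int g\,\om^n=\int\om^n$. There is a unique continuous $\om$-psh function $u$ with $(\om+dd^cu)^n=g\,\om^n$ and $\sup u=0$. The map $g\mapsto u$ is continuous from $L^p$ to $C^0$, and it sends bounded sets to bounded sets of a H\"older space.
\item Berman \cite[Theorem~1.5]{Ber13}, using \cite{Bern15}. For small $\beta$, the solution of \eqref{KE} is unique among currents with bounded potentials.
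\item Guenancia-P\u aun \cite[Theorem~A]{GP16}, see also \cite{JMR}. A solution of \eqref{KE} with bounded potentials is a smooth metric on $X^\circ$ with cone angle $2\pi\beta$.
\end{itemize}

\begin{cor}\label{solution}
We have $\ep^{-1}\om_\beta=\alpha+dd^c\psi$, where $\psi$ satisfies \eqref{MA} with $\sigma=1$ and $\|\psi\|\le C\ep$.
\end{cor}

\begin{proof}
We use the cut-off form of the Leray-Schauder argument. For $\psi\in C^0(X)$, put $\sigma=\chi(2\|\psi\|/\sqrt\beta)$. Let $S(\psi)$ be the unique continuous $\alpha$-psh function $u$ with
\[
(\alpha+dd^cu)^n=e^{\sigma(f-\ep\psi)+\ell}\alpha^n,\qquad\int\frac{e^{\sigma(f-\ep u)}-1}\sigma\,\alpha^n=0.
\]
The constant $\ell$ is determined by the total mass. The second condition fixes the additive constant in $u$, and its integrand means $f-\ep u$ when $\sigma=0$. The functions $\sigma\psi$ are uniformly bounded. So, by Ko\l odziej's theorem, $S:C^0(X)\to C^0(X)$ is continuous with relatively compact image. By Schauder's theorem it has a fixed point $\psi$.

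If $\sigma=0$ at this point, then $\psi$ is the constant $\int f\alpha^n\big/\big(\ep\int\alpha^n\big)=O(\beta)$. This would force $\sigma=1$. Hence $\sigma>0$, and therefore $\|\psi\|\le\sqrt\beta$ and $\ell=0$. So $\psi$ satisfies \eqref{MA}. Proposition~\ref{apriori} gives $\|\psi\|\le C\beta$, hence $\sigma=1$, hence $\|\psi\|\le C\ep$. The current $\ep(\alpha+dd^c\psi)$ has bounded potentials and solves \eqref{KE}, so it is $\om_\beta$.
\end{proof}

\section{The limits in the positive case: proof of Theorem \ref{B}}

Part (a) follows at once from Corollary~\ref{solution}, estimate \eqref{interior} and Lemma~\ref{model}$(i)$.

\subsection{Asymptotics near the divisor}
Put $\wh\om=\ep^{-1}\om_\beta=dd^c\wh\Phi$, where $\wh\Phi=\Phi_0+\psi$. For $b=O(\ep)$, the function $\psi_b=\wh\Phi-\Phi_b$ satisfies \eqref{MA} with $\sigma=1$, and $\|\psi_b\|\le C\ep$. We first choose $b$.

\begin{lem}\label{decay}
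There is $b=O(\ep)$ such that $|\psi_b|\le C\ep z\,e^{-c\sqrt\tau}$ on $X^\circ$.
\end{lem}

\begin{proof}
Recall that $\partial_b\Phi_b=z\approx\tau^{1/n}$. So at each point of $X^\circ$ there is a unique value $\gamma=O(\ep)$ of the parameter for which $\wh\Phi=\Phi_\gamma$. This defines a continuous function $\gamma$ on $X^\circ$, and $\psi_b/z$ is the product of $\gamma-b$ by a factor $\approx1$.

Let $b_j^-$ and $b_j^+$ be the infimum and supremum of $\gamma$ on $\{t\ge j^2\}$, and put $o_j=b_j^+-b_j^-$. Fix a large $j_0$, take an integer $j$ with $j_0\le j\le\beta^{-1/2}$, and let $\Sigma=\{t=(j+1)^2\}$.

The charts centered on $\Sigma$ lie in $\{t\ge j^2\}$, where $\psi_{b_j^-}$ and $-\psi_{b_j^+}$ are nonnegative. In such a chart these functions, divided by $z(p)$, solve linear equations \eqref{linear} with right-hand side $O(\ep e^{-cj})$. By \eqref{interior}, the coefficients are uniformly elliptic and uniformly smooth on $\frac12B$. Harnack's inequality \cite[Theorems~8.17 and~8.18]{GT} therefore holds on $\frac14B$. By \eqref{diam}, any two points of $\Sigma$ are joined by a chain of boundedly many points $p_i\in\Sigma$ with $p_{i+1}\in\iota_{p_i}(\frac14B)$. We obtain a constant $C_0>1$ such that
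\begin{align*}
\sup_\Sigma(\gamma-b_j^-)&\le C_0\inf_\Sigma(\gamma-b_j^-)+C\ep e^{-cj},\\
\sup_\Sigma(b_j^+-\gamma)&\le C_0\inf_\Sigma(b_j^+-\gamma)+C\ep e^{-cj}.
\end{align*}
Adding these gives $\osc_\Sigma\gamma\le\frac{C_0-1}{C_0+1}\,o_j+C\ep e^{-cj}$.

Now take $b=\sup_\Sigma\gamma$, so that $-\psi_b\ge0$ on $\Sigma$. Lemma~\ref{barrier}, with $v=z^{-1}-z$ and $A=C\ep e^{-cj}$, gives $\psi_b\le Az$ on $\{t\ge(j+1)^2\}$. This means that $b_{j+1}^+\le\sup_\Sigma\gamma+C\ep e^{-cj}$. The infimum is treated in the same way, and so
\[
o_{j+1}\le\tfrac{C_0-1}{C_0+1}\,o_j+C\ep e^{-cj}.
\]
Since $o_{j_0}\le C\ep$, induction gives $o_j\le C\ep e^{-cj}$, with a smaller $c$. Let $b$ be the value of $\gamma$ at any point of $\{t\ge1/\beta\}$. Then $|\gamma-b|\le C\ep e^{-c\sqrt\tau}$ everywhere.
\end{proof}

\begin{thm}\label{global}
With $b$ as in Lemma~\ref{decay}, we have on all of $X^\circ$
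\[
\big|\beta^{-1-\frac1n}\om_\beta-\alpha_b\big|_{\alpha_b}\le C\beta^{1+\frac1n}\,e^{-c\sqrt{\min(t,1/\beta)}}.
\]
On $\{t\le3/\beta\}$, the same bound holds for all derivatives of $\iota_p^*(\wh\om-\alpha_b)/z(p)$ on $\frac12B$.
\end{thm}

\begin{proof}
On $\{t\le3/\beta\}$, combine Lemma~\ref{decay} with \eqref{interior}. On $U=\{t\ge3/\beta\}$, apply Lemma~\ref{CL} to $\alpha_b$ and $\wh\om$. By Lemma~\ref{model}$(iii)$ we can take $K=C\beta^{-3}$. We can take $\eta=Ce^{-c/\sqrt\beta}$, by Lemma~\ref{decay}, the equation $N_{\alpha_b}(\psi_b)=f_b-\ep\psi_b$, and the bound just proved on $\partial U$. After decreasing $c$, we have $(K\eta)^{1/4}\le C\ep e^{-c/\sqrt\beta}$.
\end{proof}

Since $\ep(z\theta+z'\xi)=dd^cF(\beta(t+b))$, part (b) follows from Theorem~\ref{global} and Lemma~\ref{model}$(i)$.

\subsection{Collapse to the interval}
What remains is a computation on the model, as in \cite[\S5.3]{BG22}. Put $u=\beta(t+b)$ and $x=F'(u)\in(0,1)$. Define $s:X\to[0,\frac\pi2)$ by $\cos^2s=x^{n+1}$, with $s=0$ on $D$. By \eqref{odeF},
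\[
\tfrac12F''du^2=\frac{(n+1)x^{n-1}dx^2}{2(1-x^{n+1})}=\tfrac2{n+1}ds^2,\qquad e^{-F}du=\tfrac{n+1}n\,d(x^n).
\]
The symmetric tensor associated with $\xi$ is $\frac12(dt^2+(Jdt)^2)$. Fix a large $T$. By (b), on $\{t\ge T\}$ and for $\beta\le1/T$, the metric $g_\beta$ agrees up to a factor $1+O(e^{-c\sqrt T})$ with
\[
\tfrac2{n+1}ds^2+g',\qquad g'=\tfrac12\ep z'(Jdt)^2+\beta x\,g_\theta\le C\beta\big((Jdt)^2+g_\theta\big).
\]
By \eqref{diam}, the level sets of $s$ in this region have diameter $O(\sqrt\beta)$. They are joined by the rays on which $y$ and $\arg\zeta$ are constant. Along such a ray $s$ is monotone and $Jdt=Jd\rho$, so its $g'$-length is $O(\sqrt\beta)$. The remaining set $\{t\le T\}$ has diameter $O(\sqrt\ep)$ by (a), and $s\to\frac\pi2$ uniformly on it. These facts bound distances from above. For the lower bound, we use $g'\ge0$ on the part of a path which lies in $\{t\ge T\}$. Letting $\beta\to0$ and then $T\to\infty$, we get
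\[
\sup_{p_1,p_2\in X}\Big|\,d_{g_\beta}(p_1,p_2)-\sqrt{\tfrac2{n+1}}\;|s(p_1)-s(p_2)|\,\Big|\longrightarrow0.
\]
The image of $s$ exhausts $[0,\frac\pi2)$. So the maps $s$ are Gromov-Hausdorff approximations, and they send $D$ to $0$.

Finally, $\nu_\beta$ is proportional to $\wh\om^n=e^{-\ep\wh\Phi}\mu=(1+O(\ep))\,e^{-F(u)}\mu$. The set $\{t\le T\}$ has $\beta\wh\om^n$-mass $O(\beta)$. By \eqref{push} and dominated convergence, $u_*(\beta\wh\om^n)$ converges to $m\,e^{-F}du$, and so do the total masses. The limit is a multiple of $d(x^n)$, and $x^n=\cos^{\frac{2n}{n+1}}s$. Hence $s_*\nu_\beta\to d(-\cos^{\frac{2n}{n+1}}s)$. This proves (c). \qed

\end{document}
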